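\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A universal logarithmic law for jumps in non-Hermitian disordered lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light launched into one channel of a lattice with random gain and loss has been seen to move by sudden jumps. We prove this for the infinite one-dimensional lattice and determine how often the jumps occur. In almost every realization, at large propagation distance $z$, the normalized intensity occupies one window of width at most of order $(\ln z)^4$. The only exceptions are transitions of duration $z^{o(1)}$, during which it occupies two distant windows. The number of jumps up to $z$ is $\frac12\ln z$ to leading order. The coefficient $\frac12$ is the same for the rectangular distribution of any width and for a wide class of other distributions. The proof rests on two spectral results: the modes that carry the jumps have bounded nonorthogonality, and the distribution of their decay rates is asymptotically log-convex.
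\end{abstract}

\maketitle

\section{Introduction}

In a Hermitian disordered chain, localization of the eigenstates keeps a wavepacket near its starting point \cite{Anderson}. Random gain and loss change this picture. Tzortzakakis, Makris, Szameit and Economou \cite{TMSE} found numerically that the normalized intensity then moves by abrupt jumps between distant sites, although the eigenstates remain localized. They suggested that this is a general property of open random systems, and the effect has been observed in a fiber-loop experiment \cite{Weidemann}.

Later work has described the jumps as a competition between the growth rate of a mode and its overlap with the input \cite{Leventis}. Li, Chen and Wang \cite{Li} turned this into a scaling theory for the mean displacement, which is governed by the tail of the distribution of growth rates (see also Ref.~\cite{Shang}). Longhi \cite{Longhi} showed that Lifshitz states dominate the late evolution of finite lattices. These states live on long stretches of low loss, and their decay rate scales as the inverse cube of the length of the stretch, as in quantum trapping problems \cite{Parris,KLM}. These studies combine simulations with heuristic or perturbative arguments. Rigorous theorems on concentration and relocation exist for the parabolic Anderson model \cite{KLMS,MOS,BKS}, and we borrow from them the strategy of maximizing a penalized eigenvalue over a Poisson process. Their proofs, however, use positivity and self-adjointness, and neither is available here.

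In this work we prove that the motion consists of sudden jumps in almost every realization, and we find the law that counts them. To our knowledge this law has not been predicted before, even heuristically.

\section{Formulation}

We consider the coupled-mode equations of Ref.~\cite{TMSE} on the infinite lattice, with imaginary on-site terms,
\begin{equation}
i\frac{\partial\psi_n}{\partial z}+\psi_{n+1}+\psi_{n-1}+i\epsilon_{I,n}\psi_n=0 ,
\end{equation}
and $\psi_n(0)=\delta_{n,0}$. The $\epsilon_{I,n}$ are independent, with a common density $\mathrm p$ on $[-W,W]$ whose logarithm is Lipschitz on that interval. This includes the rectangular distribution $\mathrm p=1/2W$ for every $W>0$. The normalized field is $\phi=\psi/\|\psi\|$.

\begin{theorem}
With probability one there are distances $z_1<z_2<\dots\to\infty$ and sites $X_0,X_1,\dots$ with the following properties for all large $j$. Put $\tau_j=\exp[(\ln z_j)^{0.9}]$.

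(a) We have $z_j+\tau_j<z_{j+1}-\tau_{j+1}$, and for all $z$ between these two values
\begin{equation}
\sum_{|n-X_j|>(\ln z)^4}|\phi_n(z)|^2\le \frac1z .
\end{equation}
For $|z-z_j|\le\tau_j$ the same bound holds outside the two windows around $X_{j-1}$ and $X_j$.

(b) $z_j/\tau_j\le |X_j|-|X_{j-1}|\le z_j$.

(c) The number $J(z)$ of indices $j$ with $z_j\le z$ obeys
\begin{equation}
J(z)=\tfrac12\ln z+O\big((\ln z)^{0.9}\big).
\end{equation}
\end{theorem}

Thus a jump of length $z^{1-o(1)}$ is completed within a propagation distance $z^{o(1)}$, and the intensity in between the two windows stays negligible. Moreover, $z_j^{1/j}$ and $|X_j|^{1/j}$ both tend to $e^2$.

To set up the proof, put $w=2W$, $V_n=\epsilon_{I,n}+W\in[0,w]$ and $(\Delta f)_n=f_{n+1}+f_{n-1}$. Then
\begin{equation}
\psi(z)=e^{Wz}e^{zA}\delta_0,\qquad A=i\Delta-V .
\end{equation}
The factor $e^{Wz}$ does not affect $\phi$, and we drop it. We write eigenvalues of finite versions of $A$ as $\lambda=-\Gamma+iE$ and call $\Gamma$ the decay rate. Eigenvectors $u$ have unit norm. Since $A$ is symmetric, $u^T$ is the left eigenvector.

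We treat one range of distances at a time. It is labeled by a small decay rate $\eta$, and we define
\begin{gather}
L=\eta^{-1/3},\quad q=\sqrt{w^2+4w},\quad \ell_0=\Big(\frac{4\sqrt2\,\pi^2}{q\eta}\Big)^{1/3},\nonumber\\
Y=\ell_0\ln(1/\eta),\quad Z_-=e^{1.005Y},\quad Z=e^{1.008Y}.
\end{gather}
The range is $[Z_-,Z]$, and $\ln Z$ is of order $L\ln L$. We also use
\begin{equation}
d=L^{2.4},\quad b=L^{3.6},\quad \delta=L^{-1.2},\quad v_*=\eta\ln L,
\end{equation}
with $d$ and $b$ rounded to even integers. A site is \emph{quiet} if $V_n\le v_*$. Throughout, $L$ is large, and $c,C$ are positive constants that depend only on $\mathrm p$. An event is \emph{likely} if it fails with probability $O(L^{-1/20})$.

\section{Spectral properties of the slowly decaying modes}

We first study $A$ on a ring of $b$ sites. For real $E$ put $K=E-\Delta$, so that $iE-A=V+iK$. The Hermitian part of $(V+iK)^{-1}$ is the inverse of the real positive matrix
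\begin{equation}
\mathcal H_E=V+KV^{-1}K ,
\end{equation}
whose eigenvalues we denote by $\mu_1\le\mu_2\le\cdots$. An eigenvector of $A$ therefore satisfies
\begin{equation}
\langle u,\mathcal H_E^{-1}u\rangle=1/\Gamma,\qquad \sum_nV_n|u_n|^2=\Gamma .
\label{ident}
\end{equation}
The map $f_n\to(-1)^nf_n$ exchanges $E$ and $-E$, so in this section we take $E\ge0$. The following deterministic estimate is proved in Appendix~\ref{appA}.

\begin{lemma}\label{L1}
For each $C_0$ there is a $C_1$ with the following property. Suppose that at most $C_0L$ sites are quiet, and that a real unit vector $f$ has $\langle f,\mathcal H_Ef\rangle\le x$, where $\eta/2\le x\le3\eta$. Then $0<2-E\le C_1/L^2$. Moreover, some family of at most $C_1$ arcs, of total length at most $C_1L$, contains at least
\begin{equation}
(1-o(1))\,(4\pi^2/qx)^{1/3}
\end{equation}
quiet sites. If $\sum_nf_n|f_n|=0$, the number $4$ can be replaced by $12$.
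\end{lemma}

Let $\mathcal B(v)$ be the set of profiles $V$ in which either more than $C_0L$ sites have $V_n\le v$, or a family of arcs as in Lemma~\ref{L1} contains at least $1.011\ell_0$ such sites. For $v=2v_*$ these two events have probabilities at most $(CL^{-0.4}\ln L)^{C_0L}$ and $b^{2C_1}2^{C_1L}(Cv_*)^{1.011\ell_0}$. Fixing $C_0$ large, we obtain
\begin{equation}
\mathbb P[\mathcal B(2v_*)]\le e^{-1.01Y}.
\label{bad}
\end{equation}
We call a ring \emph{regular} if all $V_n>0$ and $V\notin\mathcal B(v_*)$.

\begin{lemma}\label{L2}
On a regular ring, let $\|u\|=1$ and $\langle u,\mathcal H_E^{-1}u\rangle\ge1/\eta$. Then $|2-E|\le C/L^2$ and
\begin{equation}
|u^Tu|\ge1/25 .
\end{equation}
Every eigenvalue with $\Gamma\le\eta$ is simple. Its eigenvector obeys these bounds, and $|u_n|^2\le C/L$ for all $n$.
\end{lemma}

\begin{proof}
Since $\mu_1\le\eta$, Lemma~\ref{L1} gives the bound on $E$. As $(0.68\sqrt2)^{-1/3}>1.013$, the same lemma and regularity give $\mu_1\ge0.68\eta$. Every real two-dimensional space contains a unit vector with $\sum f_n|f_n|=0$, because this sum is odd and continuous. Hence also $\mu_2\ge3\times0.68\eta$.

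Choose the phase of $u$ so that $\sigma=u^Tu\ge0$. The real and imaginary parts of $u$ are then orthogonal, with squared norms $(1\pm\sigma)/2$. By the min-max principle,
\begin{equation}
\frac1\eta\le\frac{1+\sigma}{2\mu_1}+\frac{1-\sigma}{2\mu_2}\le\frac{2+\sigma}{2.04\,\eta},
\end{equation}
so $\sigma\ge0.04$. By Eq.~(\ref{ident}) this applies to all eigenvectors with $\Gamma\le\eta$. A multiple eigenvalue of a symmetric matrix has an eigenvector with $u^Tu=0$, so these eigenvalues are simple. Finally, $\langle u,Ku\rangle=0$ gives $\sum|u_{n+1}-u_n|^2=2-E$, whence $|u_n|^2\le1/b+2\sqrt{2-E}$.
\end{proof}

For these modes first-order perturbation theory is exact in differential form,
\begin{equation}
\frac{\partial\lambda}{\partial V_n}=-\frac{u_n^2}{u^Tu},\qquad \Big|\frac{\partial\lambda}{\partial V_n}\Big|\le25|u_n|^2 .
\label{pert}
\end{equation}
By Eq.~(\ref{ident}), the quiet sites carry all but $1/\ln L$ of their weight, so each such mode needs at least $cL$ quiet sites.

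Let $F(v)$ be the probability that the smallest decay rate of the ring is at most $v$, and put $\kappa=L^{-1/6}$.

\begin{lemma}\label{L3}
(a) $F(0.99\eta)\ge e^{-1.004Y}$, $F(\eta)\le e^{-cY}$, and $F'\le Cb$.

(b) For almost every $v\le\eta$ with $F(v)\ge e^{-1.009Y}$,
\begin{equation}
F'(v)\int_0^vF\ \ge\ (1-C\kappa)F(v)^2 .
\label{convex}
\end{equation}
\end{lemma}

The proof is in Appendices~\ref{appB} and~\ref{appC}. Inequality (\ref{convex}) says that the integrated tail is nearly log-convex. It is the origin of the coefficient $\frac12$.

\section{Localization and the expansion of the field}
\label{secloc}

Divide the lattice into \emph{cells} of $b$ sites, and call their boundaries \emph{seams}. Let $\Lambda$ be a union of cells that extends to distance about $20Z$ on each side of the origin. We close each cell into a ring. For each seam inside $\Lambda$ we also form a \emph{shifted ring} from the $b$ sites centered on it.

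By a \emph{segment} we mean an interval of $\Lambda$ or a proper arc of one of these rings. For a segment $I$ let $A_I$ be the restriction of $A$, and put
\begin{equation}
G_I(\lambda)=(\lambda-A_I)^{-1},\qquad D_I(\lambda)=\det(\lambda-A_I).
\end{equation}
We call $I$ \emph{resonant} at $\lambda$ if $A_I$ has an eigenvalue within $Z^{-20}$ of $\lambda$. Put $\mathcal R(n)=\delta n+L^{2.3}$.

\begin{lemma}\label{L4}
There is a nonrandom $\gamma=\gamma(\eta)\in[c,C]$ such that the following is likely.

(i) Eigenvalues of disjoint segments differ by more than $Z^{-10}$.

(ii) Whenever $|\mathrm{Re}\,\lambda|\le\eta$, $|\mathrm{Im}\,\lambda|\le3$ and $I$ is not resonant at $\lambda$,
\begin{equation}
|G_I(n,m;\lambda)|\le e^{-c|n-m|+\mathcal R(|I|)} .
\end{equation}

(iii) If in addition $|\mathrm{Im}\,\lambda|=2+O(L^{-2})$, then
\begin{equation}
\big|\ln|D_I(\lambda)|-\gamma|I|\big|\le\mathcal R(|I|).
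\end{equation}
\end{lemma}

The proof is in Appendix~\ref{appD}. By Eq.~(\ref{bad}), Lemma~\ref{L3}(a) and union bounds, it is also likely that:
\begin{itemize}
\item all rings are regular, and $V_n\ge Z^{-3}$ in $\Lambda$;
\item no ring within $2L^{10}$ of the origin has a decay rate below $\eta$;
\item no quiet site lies within $10d$ of the ends of $\Lambda$.
\end{itemize}
We work on these events. Below, a \emph{system} is $\Lambda$ or one of the rings.

\emph{Localization.} We use the standard argument that excludes double resonances \cite{vDK}. Let $u$ be an eigenvector of a system with $\Gamma\le\eta$. Its \emph{center} $x$ is a site where $|u_n|$ is maximal, and its \emph{core} is the segment of radius $d$ around $x$. Inside a nonresonant segment $I$, $u$ is obtained by applying $G_I$ to its values at the two adjacent sites. If the core were nonresonant, (ii) would give $|u_x|<|u_x|$, because $d\gg\mathcal R(2d)$. So the core is resonant, and by (i) every segment disjoint from it is nonresonant. Applying (ii) to the largest such segment centered at $n$ gives
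\begin{equation}
|u_n|\le e^{-c|n-x|}\qquad\text{for }|n-x|\ge2d .
\label{decay}
\end{equation}

Two facts follow. First, there are quiet sites within $2d$ of $x$, so no such mode of $\Lambda$ is centered within $8d$ of its ends. Second, on a ring there are at least $cL$ of them, out of at most $C_0L$ in total. Hence the centers of all modes of a ring with $\Gamma\le\eta$ lie in a set of $O(d)$ sites. Rotation invariance now gives
\begin{equation}
\mathbb P\big[\mathcal C_m\,\big|\,\text{smallest decay rate}\big]\le C\delta .
\label{rot}
\end{equation}
Here $\mathcal C_m$ is the event that the ring is regular, obeys Eq.~(\ref{decay}), and has such a center within $10d$ of a prescribed site $m$.

\emph{Resolvent bound.} Suppose that $\lambda$ is as in (ii) and no segment is resonant. Let $G$ be the resolvent of a system, and $I$ the segment of radius $d$ around $n$. The resolvent identity and (ii) give
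\[
|G(n,m)|\le e^{\mathcal R(2d+1)}+\tfrac12\max_{n'}|G(n',m)|.
\]
Therefore
\begin{equation}
\|G(\lambda)\|\le\exp(2L^{2.3}).
\label{res}
\end{equation}

\emph{Matching of modes.} Take a mode of $\Lambda$ or of a ring with $\Gamma\le0.999\eta$. Suppose that its center is at least $4d$ away from both ends of the block of sites that forms this ring. By Eq.~(\ref{decay}) it is an approximate eigenvector of the other system, with error $e^{-cd}$. The resolvent of that system at $\lambda$ therefore has norm at least $e^{cd}$.

All segments together have $O(Z^3)$ eigenvalues. So there is a circle around $\lambda$, of radius at most $Z^{-16}$, on which no segment is resonant. By Eq.~(\ref{res}) and the maximum principle, the other system has an eigenvalue inside this circle. By (i), the cores of the two modes intersect.

Every mode of $\Lambda$ with $\Gamma\le0.999\eta$ is matched in this way. We use its own cell if its center is at least $4d$ from the seams, and a shifted ring otherwise. In particular its center has $|x|\ge L^{10}$. On that ring $\|(V+iK)^{-1}\|\le Z^3$, so the restriction of $u$ satisfies the hypothesis of Lemma~\ref{L2}. Hence $|E|=2+O(L^{-2})$ and $|u^Tu|\ge1/30$, and the eigenvalue is simple.

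\emph{Overlap with the input.} Take such a mode, say with $x>0$. The three-term recursion shows that one of the sites $x'=x-d$ and $x'=x-d-1$ has $|u_{x'}|\ge e^{-Cd}$. Let $I$ be the open interval $(-x',x')$, which avoids the core. The entry of $G_I$ from $0$ to either end of $I$ has modulus $|D_{I'}/D_I|$, where $I'$ is the opposite half of $I$. By (iii) this equals $e^{-\gamma x(1+O(\delta))}$. Since $|u_{-x'}|\le e^{-cx}$, the contribution of the right end dominates, and
\begin{equation}
-\ln|u_0|=\gamma|x|\,(1+O(\delta)).
\label{overlap}
\end{equation}

\emph{Expansion.} For $z\le Z$, replacing the infinite lattice by $\Lambda$ changes $\psi$ by at most $2\sum_{k\ge19Z}(2z)^k/k!\le e^{-Z}$, by the Dyson series in the coupling. Choose $\eta'\in[0.998\eta,0.999\eta]$ so that no segment is resonant on the line $\mathrm{Re}\,\lambda=-\eta'$. We move the contour in the Cauchy formula for $e^{zA_\Lambda}$ to this line and close it on the left, outside the numerical range. With Eq.~(\ref{res}) this gives
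\begin{equation}
\psi(z)=\sum_{\Gamma<\eta'}\frac{e^{\lambda z}u_0}{u^Tu}\,u+O\big(e^{-\eta'z+3L^{2.3}}\big).
\label{expand}
\end{equation}
Define the \emph{cost} of a mode as
\begin{equation}
s(z)=\Gamma z-\ln|u_0| .
\end{equation}
Its term in Eq.~(\ref{expand}) has norm at most $30e^{-s(z)}$. Conversely, $u^Te^{zA_\Lambda}\delta_0=e^{\lambda z}u_0$, so $\|\psi(z)\|\ge e^{-s(z)}-e^{-Z}$. Interference between modes therefore cannot suppress the total power.

Let $s_{\min}$ be the least cost. If $s_{\min}(z)\le0.996\eta z$ and $z\in[Z_-,Z]$, we conclude that, up to an error $O(Z^{-8})$ in norm,
\begin{equation}
\phi(z)\in\mathrm{span}\{u:\ s(z)\le s_{\min}(z)+10\ln Z\}.
\label{span}
\end{equation}

\section{Transport by jumps}

The smallest decay rates of the different cell rings are independent. When they are below $\eta$, we can realize them as the cellwise minima of a Poisson process of points $(x,\Gamma)\in\mathbb R\times[0,\eta]$, with intensity $b^{-1}dx\,d[-\ln(1-F)]$. Given these minima, the process is taken independent of $V$. In the variable $y=\gamma|x|$ its intensity is $dy\,dN(\Gamma)$, where
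\begin{equation}
N(v)=-\frac{2}{\gamma b}\ln[1-F(v)],\qquad M(v)=\int_0^vN ,
\end{equation}
and $N$ is constant for $v\ge\eta$.

The \emph{leader} at $z$ is the point that minimizes $\Gamma z+y$. We denote it by $(y(z),\Gamma(z))$ and the minimum by $S(z)$. To allow for the error in Eq.~(\ref{overlap}), put $\delta'=L^{-1.1}\gg\delta$. A point $\alpha$ is a \emph{contender} at $z$ if, for all $\beta\ne\alpha$,
\begin{equation}
\Gamma_\alpha z+(1-\delta')y_\alpha\le\Gamma_\beta z+(1+\delta')y_\beta .
\label{cont}
\end{equation}
It is \emph{certain} at $z$ if this holds strictly with $\delta'$ replaced by $-\delta'$. A certain point is the leader and the only contender. Put $g=Y^{0.85}$.

\begin{lemma}\label{L5}
The expected number of points that are contenders somewhere in $[Z_-,Z]$ is $O(Y)$. The following is likely, uniformly for $z\in[Z_-,Z]$.

(i) $S(z)\le0.995\eta z$ and $y(z)\ge ze^{-4g}$.

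(ii) Every point that is a contender somewhere in $[Z_-,Z]$ is certain somewhere in it. At each endpoint some point is certain.

(iii) The leader changes $\frac12\ln(z/Z_-)+O(g)$ times in $[Z_-,z]$.
\end{lemma}

This is proved in Appendix~\ref{appE}. We now transfer it to the field.

\begin{proof}[Proof of the Theorem]
\emph{Step 1: the leaders.} By (ii), the contenders in $[Z_-,Z]$ are exactly the successive leaders $\alpha_i=(y_i,\Gamma_i)$. Let $\alpha_i$ be certain at $z_i^*$. We can choose these values so that the first is $Z_-$ and the last is $Z$; if there is only one leader, it is certain throughout. The set of $z$ at which a given point is a contender is an interval. Hence only $\alpha_{i-1}$ and $\alpha_i$ are contenders in $[z_{i-1}^*,z_i^*]$.

Since $\alpha_{i-1}$ is certain somewhere and $\Gamma_i<\Gamma_{i-1}$, we have
\begin{equation}
y_i-y_{i-1}>\delta'y_i .
\label{gap}
\end{equation}
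Also $b\ll\delta y_i$, so a certain point has the smallest $\Gamma$ in its cell.

\emph{Step 2: the seams play no role.} There are $O(Y)$ leaders on average. By Eq.~(\ref{rot}) and $\delta Y=L^{-0.2+o(1)}$, it is likely that no leader's ring has a center within $10d$ of its seam.

Next, consider a shifted ring for which $\mathcal C_m$ occurs at its middle site. Assign to it a test point, with the position of the seam and the smallest decay rate of that ring. By Eq.~(\ref{rot}), such a point with rate at most $v$ is present with probability at most $C\delta F(v)$. It is independent of the Poisson points outside the two cells that it overlaps, and those cells contain no Poisson point with probability at least $\frac12$. Condition (\ref{cont}) is monotone in $y_\alpha$ and $\Gamma_\alpha$. So the expected number of test points that ever satisfy it is at most $C\delta$ times the expected number of contenders. It is likely that there are none.

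\emph{Step 3: the costs.} By the matching of modes and Eq.~(\ref{overlap}), every mode in Eq.~(\ref{expand}) has
\[
s(z)\ge\Gamma_\alpha z+(1-C\delta)y_\alpha ,
\]
where $\alpha$ is the lowest Poisson point of its cell or a test point. Conversely, the cell of each leader contains a mode with $s(z)\le\Gamma_iz+(1+C\delta)y_i$. Thus the least cost $\sigma_i(z)$ among the modes matched to that cell is
\begin{equation}
\sigma_i(z)=\Gamma_iz+(1+O(\delta))y_i .
\label{sigma}
\end{equation}
In particular $s_{\min}\le0.996\eta z$, and Eq.~(\ref{span}) applies.

The minimizer of the right side of Eq.~(\ref{cont}) is itself a contender, and hence one of the leaders. Since $\delta'y\gg\delta y\gg\ln Z$, every mode in Eq.~(\ref{span}) then belongs to a contender. So on $[z_{i-1}^*,z_i^*]$ the field lives in the cells of $\alpha_{i-1}$ and $\alpha_i$, up to the tails in Eq.~(\ref{decay}). It lives in just one of them unless
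\begin{equation}
|\sigma_{i-1}(z)-\sigma_i(z)|\le10\ln Z .
\label{tie}
\end{equation}

\emph{Step 4: the transitions are short.} Where Eq.~(\ref{tie}) holds, Eqs.~(\ref{gap}) and (\ref{sigma}) give $(\Gamma_{i-1}-\Gamma_i)z\ge\delta'y_i/2$. The slope of $\sigma_{i-1}$ is at least $\Gamma_{i-1}-Z^{-16}$. The slope of $\sigma_i$ is at most $\Gamma_i+C\delta y_i/z$, since a mode with a larger rate would violate Eq.~(\ref{sigma}). Hence, wherever Eq.~(\ref{tie}) holds,
\begin{equation}
(\sigma_{i-1}-\sigma_i)'\ge\frac{\delta'y_i}{3z}\ge\frac{\delta'}{3}e^{-4g}.
\end{equation}
So Eq.~(\ref{tie}) holds on a single interval, of length at most $e^{5g}$.

Let $z_i$ be the point where $\sigma_{i-1}=\sigma_i$, and let $X_i$ be a site in the cell of $\alpha_i$. We have $e^{5g}\ll\tau_i$ and $b\ll(\ln z)^4$. At $z_{i-1}^*$ and $z_i^*$ the two costs differ by at least $\delta'y_i/2$, and all slopes lie in $[0,\eta]$. So $z_i$ is farther than $\tau_i$ from both points. This proves (a) on $[Z_-,Z]$. Part (b) follows from Eq.~(\ref{gap}) and Lemma~\ref{L5}(i). The number of $z_i$ in $[Z_-,z]$ differs from the count in Lemma~\ref{L5}(iii) by at most one.

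\emph{Step 5: all distances.} Choose a sequence of values of $\eta$ for which $Y$ grows geometrically with ratio $1.008/1.005$. The ranges $[Z_-,Z]$ then join end to end. The failure probabilities are summable, so almost surely the above holds in all but finitely many ranges. At a common endpoint both ranges place the field in a single window. These two windows agree up to $O(b)$, and we identify them. The errors $O(g)$ form a geometric series, which gives (c).
\end{proof}

\section{Conclusions}

We have proved that light in a chain with independent random gain and loss moves by sudden jumps at arbitrarily large distances. The number of jumps grows as $\frac12\ln z$, or about $1.15$ per decade, whatever the strength of the disorder. The modes involved have Petermann factor $|u^Tu|^{-2}\le900$. The late jumps are therefore driven by differences in decay rates, and not by the approach to an exceptional point.

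The result is asymptotic, and the proof gives no useful estimate of where this regime begins. It does not exclude the power-law displacements of Ref.~\cite{Li} at intermediate distances, although part (b) shows that they cannot persist. Our proof requires imaginary disorder with a density. It does not cover random real parts or the binary pair-correlated distribution of Ref.~\cite{TMSE}, and we make no claim about the coefficient in those cases.

\appendix

\section{Proof of Lemma~\ref{L1}}
\label{appA}

\emph{An inequality for the slopes.} For a real sequence $f$ write $s_n=f_{n+1}-f_n$. If $0<V_n\le w$, then
\begin{equation}
(|s_m|-|s_0|)^2\le q\sum_{n=1}^m\Big[\frac{(s_n-s_{n-1})^2}{V_n}+V_nf_n^2\Big].
\label{junction}
\end{equation}

To see this, write $s_n-s_{n-1}=(\beta-Tf)_n$. Here $T\ge0$ is the Neumann Laplacian on $\{1,\dots,m\}$ and $\beta=s_m\delta_m-s_0\delta_1$. Put $\tilde T=V^{-1/2}TV^{-1/2}$ and $\tilde\beta=V^{-1/2}\beta$. Minimizing over $f$ at fixed $\beta$ bounds the sum below by
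\begin{equation}
\langle\tilde\beta,(1+\tilde T^2)^{-1}\tilde\beta\rangle\ge\|(1+\tilde T)^{-1}\tilde\beta\|^2=\sum_nV_n\xi_n^2 ,
\end{equation}
where $\xi=(T+V)^{-1}\beta$. The slopes $t_n$ of $\xi$ obey $t_n=t_{n-1}+V_n\xi_n$, with $t_0=s_0$ and $t_m=s_m$.

By symmetry we may assume $t_m>|t_0|$. Put $e_n=\max(t_n-|t_0|,0)$. From the first index with $e_n>0$ onward, $\xi_n$ is positive and $t_n$ increases. Let $\rho\in(0,1)$ solve $\rho+1/\rho=2+w$. On this range $e_n\le e_{n-1}+V_n\xi_n$ and $\xi_{n+1}\ge\xi_n+e_n$, so by induction
\[
e_{n-1}\le(1-\rho)\xi_n,\qquad e_n\le(1/\rho-1)\xi_n .
\]
Hence $e_n^2-e_{n-1}^2\le(1/\rho-\rho)V_n\xi_n^2$. Since $1/\rho-\rho=q$, summation gives Eq.~(\ref{junction}).

\emph{The wave number.} Let $f$ be as in the lemma and put $h=Kf$, so that $\sum(h_n^2/V_n+V_nf_n^2)\le x$. Then
\begin{equation}
\sum h_n^2\le wx,\qquad \sum|f_nh_n|\le x/2 .
\end{equation}
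The sites that are not quiet carry weight at most $3/\ln L$, so $\max f_n^2\ge c/L$. On the other hand, $\max f_n^2\le1/b+2\|s\|$ and $\|s\|^2=2-E+\langle f,h\rangle$. Thus $E=2\cos k$ with $c/L\le k\le\pi/2$.

The quantity $\zeta_n=f_{n+1}-e^{-ik}f_n$ obeys
\begin{equation}
\zeta_n=e^{ik}\zeta_{n-1}-h_n,\qquad \mathrm{Im}\,\zeta_n=f_n\sin k ,
\end{equation}
and $\sum|\zeta_n|^2\le Ck^2$. Its maximal modulus $a$ satisfies $a^2\ge ck^2/L\ge cx$.

Fix $\theta\in(0,1)$, and call a maximal arc on which $|\zeta_n|>\theta a$ a \emph{train}. Its length is at most $CL/\theta^2$. Along a train, $\arg\zeta_n$ advances by $k$ per step modulo $\pi$, up to a correction whose sine has modulus $|h_nf_n|\sin k/|\zeta_n\zeta_{n-1}|$. These corrections add up to $O(k/\theta^2)$. Therefore, on the train and at the site following it,
\begin{equation}
|f_n|\sin k=|\zeta|\,\big|\sin k\big(n-n_0+O(\theta^{-2})\big)\big| ,
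\label{sine}
\end{equation}
where $\zeta$ is either of $\zeta_{n-1},\zeta_n$ that belongs to the train. We call the points $n_0+j\pi/k$ \emph{nodes}. If $R\ge C\theta^{-2}$, the sites farther than $R$ from the nodes have $|f_n|\ge c\theta aR$. Over these sites,
\begin{equation}
\sum|h_n|\le Cx/(\theta aR).
\label{far}
\end{equation}

Take $\theta=\frac12$ and follow the train from the maximum of $|\zeta_n|$ until $|\zeta_n|$ has dropped by $a/2$. For a large constant $R$, the sites in Eq.~(\ref{far}) account for at most $a/4$ of the drop. There are at most $CkL$ other sites, so the Cauchy--Schwarz inequality gives $a^2\le CkLx$. Together with $a^2\ge ck^2/L$, this yields $k\le C/L$. Thus $k$ is of order $1/L$, and $a^2$ and $x$ are both of order $L^{-3}$.

\emph{Half-waves.} Now take $\theta$ small and $R=\ln L$. A \emph{half-wave} is the stretch between two consecutive nodes of a train, without the sites within $R$ of those nodes. Call it \emph{tall} if $|\zeta_n|>2\theta a$ at one of its sites in the train. By Eq.~(\ref{far}), a tall half-wave lies entirely in the train, and on it $|\zeta_n|=a_j+o(a)$ for a constant $a_j$. By Eq.~(\ref{sine}), it has length $(1+o(1))\pi/k$ and weight $(1+o(1))\pi a_j^2/2k^3$, and $f$ has a fixed sign on it.

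Since $\sum V_nf_n^2\le x$, all but $o(L)$ of its sites are quiet. The number $H$ of tall half-waves is therefore bounded independently of $\theta$. Elsewhere $|f_n|\le C\theta L^{-1/2}$, so the remaining weight is at most $C\theta^2+o(1)$. Hence
\begin{equation}
1-C\theta^2-o(1)\le\frac{\pi}{2k^3}\sum_ja_j^2 .
\label{mass}
\end{equation}
If $\sum f_n|f_n|=0$, then $H\ge2$.

Consider a maximal run of $H'$ consecutive tall half-waves in one train. It has $H'+1$ junctions. An inner junction is the gap between two of its half-waves. An outer junction extends from the end of the run to the first index with $|\zeta_n|\le2\theta a$. Each junction has $O(R)$ sites, and different junctions are disjoint.

On a junction $|f_n|\le CRa$ and $|s_n|=|\zeta_n|+o(a)$. Also $s_n-s_{n-1}=-h_n-(2-E)f_n$. Dropping the last term, at fixed initial data, changes $f$ by $O(k^2R^3a)$, which is negligible. By Eq.~(\ref{junction}), $|\zeta_n|$ therefore changes across junction $i$ by at most $\sqrt{qx_i}+o(a)$. Here $x_i$ is the contribution of that junction to $\langle f,\mathcal H_Ef\rangle$.

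Put $\tilde a_j=\max(a_j-3\theta a,0)$. Summing from either end of the run gives
\[
\frac{\tilde a_j^2}{j}\le q\sum_{i<j}x_i,\qquad \frac{\tilde a_j^2}{H'+1-j}\le q\sum_{i\ge j}x_i .
\]
Thus $\tilde a_j^2\le q\,\frac{j(H'+1-j)}{H'+1}\sum_ix_i$. Summing over $j$ and over the runs,
\begin{equation}
\sum_ja_j^2\le\frac{qx\,H(H+2)}{6}+C\theta a^2 .
\end{equation}
With Eq.~(\ref{mass}) we obtain
\begin{equation}
\Big(\frac{H\pi}{k}\Big)^3\ge(1-C\theta)\,\frac{12\pi^2}{qx}\,\frac{H^2}{H+2}.
\end{equation}
The last factor is $\frac13$ for $H=1$ and at least $1$ for $H\ge2$. The tall half-waves are the required arcs, and $\theta$ is arbitrarily small. \qed

\section{Proof of Lemma~\ref{L3}(a)}
\label{appB}

Adding $t$ to all $V_n$ in a system or segment of $n$ sites adds $t$ to every decay rate. It changes the law of $V$ by at most $Cnt$ in total variation. So each ordered decay rate has density at most $Cn$, a form of Wegner's estimate \cite{Wegner}. This gives $F'\le Cb$.

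A regular ring with a rate below $\eta$ has at least $cL$ quiet sites. That has probability at most $(CL^{-0.4}\ln L)^{cL}$, so $F(\eta)\le e^{-cY}$.

For the lower bound let $\ell=\lceil1.0035\,\ell_0\rceil$. Let $V^0$ vanish on the island $\{1,\dots,\ell\}$ and equal $w$ on the rest of the ring. Let $\rho+1/\rho=2-iw$ with $|\rho|<1$. Match a symmetric solution $\sin k(n+\xi)$ on the island to the decaying solution outside. This gives
\[
k(\ell+1+2\xi)=\pi,\qquad \xi=\frac{\rho}{1-\rho}+O(k^2),
\]
up to terms of order $e^{-cb}$. The equation for $k$ is solved by contraction, and the eigenvalue is $\lambda=2i\cos k$. Its decay rate is $(1+o(1))4\pi^2\,\mathrm{Im}\,\xi/\ell^3$.

Now $\mathrm{Im}[\rho/(1-\rho)]=1/\tilde q$, where $\tilde q=1/|\rho|-|\rho|$ satisfies
\begin{equation}
\tilde q^{\,2}=\tfrac12\big(w^2+w\sqrt{w^2+16}\big)\ge q^2/2 .
\end{equation}
The decay rate is thus at most $(1+o(1))\eta(\ell_0/\ell)^3\le0.9897\eta$.

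Put $\theta=1/\ln L$. Consider the profiles with $0<V_n\le\theta\eta$ on the island, $V_n\ge w-\theta$ on two flanks of $R=\lceil(\ln L)^2\rceil$ sites each, and $V_n>v_*$ elsewhere. Their probability is at least
\begin{equation}
(c\theta\eta)^\ell(c\theta)^{2R}(1-Cv_*)^b\ge e^{-1.004Y}.
\end{equation}
The profiles $V^t=(1-t)V^0+tV$ with $0<t\le1$ are all regular.

Take a mode of $V^t$ with $\Gamma\le\eta$. Let $T_j$ be the sum of $(V_n^t-\Gamma)|u_n|^2$ over the sites farther than $j$ from the island. The continuity equation bounds $T_j$ by the currents through the two bounding bonds. Inside the flanks this gives $T_j\le C(T_{j-1}-T_{j+1})$. Hence $T_R\le Ce^{-cR}$, and the weight beyond the flanks is $o(\eta)$.

By Eqs.~(\ref{pert}) and (\ref{ident}), $|d\Gamma/dt|\le C\theta\eta+o(\eta)$. So the smallest decay rate stays below $0.99\eta$ up to $t=1$. \qed

\section{Proof of Lemma~\ref{L3}(b)}
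\label{appC}

Let $\nu=\lfloor L^{4/5}\rfloor$, and let $\tau$ be the $(\nu+1)$th smallest of the $V_n$. Write $V_n=\tau t_n$ at the $\nu$ sites with smaller values, and $V_n=\tau+(w-\tau)t_n$ at the sites with larger values. Fixing these sets of sites and all $t_n\in(0,1)$ defines a line in the space of profiles, with parameter $\tau$. The probability measure decomposes over these lines, with weight
\begin{equation}
m(\tau)=\tau^\nu(w-\tau)^{b-\nu-1}\prod_n\mathrm p(V_n-W).
\end{equation}
For $\tau\le v_*$ we have $b\tau\le L^{0.6}\ln L$, and so
\[
\tau m'/m=\nu+O(b\tau)=\nu(1+O(\kappa)).
\]
Put $m_1=\int_0^\tau m$ and $m_2=\int_0^\tau m_1$. Integrating $(\tau m)'$ and then $(\tau m_1)'$ gives $\tau m=\nu(1+O(\kappa))m_1$ and $\tau m_1=\nu(1+O(\kappa))m_2$. Thus
\begin{equation}
m\,m_2=(1+O(\kappa))\,m_1^2 .
\label{line}
\end{equation}

Keep only the lines that contain a profile outside $\mathcal B(2v_*)$ with a decay rate at most $\eta$. Such a profile has at least $cL>\nu+1$ quiet sites, so it has $\tau\le v_*$. Since $0\le\partial_\tau V_n\le1$, all profiles on that line with $0<\tau\le v_*$ are regular.

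At all but $\nu$ sites, $1-\partial_\tau V_n$ is between $0$ and $CV_n$. By Eqs.~(\ref{pert}) and (\ref{ident}) and Lemma~\ref{L2}, every decay rate $\Gamma\le\eta$ on this part of the line obeys
\begin{equation}
\partial_\tau\Gamma=1+O(\nu/L+\eta)=1+O(\kappa).
\end{equation}
So the smallest rate is at most $\eta$ on an initial interval $0<\tau\le\tau_1$, with $\tau_1\le2\eta$. On that interval it increases with slope $1+O(\kappa)$.

Let $F_*(v)$ be the weight of the part of this interval where the smallest rate is at most $v$. By Eq.~(\ref{line}),
\[
F_*(v)^2\le(1+C\kappa)\,F_*'(v)\int_0^vF_*\qquad(v\le\eta).
\]
Take square roots, integrate over the lines that were kept, and apply the Cauchy--Schwarz inequality. The intervals carry a part of the full probability measure, and they contain every profile outside $\mathcal B(2v_*)$ with a rate at most $\eta$. Therefore
\begin{equation}
\big(F(v)-e^{-1.01Y}\big)^2\le(1+C\kappa)F'(v)\int_0^vF ,
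\end{equation}
which gives Eq.~(\ref{convex}). \qed

\section{Proof of Lemma~\ref{L4}}
\label{appD}

There are $O(Z^4)$ pairs of disjoint segments. By independence and the density bound of Appendix~\ref{appB}, each pair violates (i) with probability $O(Z^{-7})$. This proves (i).

By Chernoff bounds, it is likely that for all segments
\begin{align}
\sum_{n\in I}\frac{\eta}{\eta+V_n}&\le C\eta\ln(1/\eta)|I|+C\ln Z,\label{ch1}\\
\sum_{n,n+1\in I}\ln(1+V_nV_{n+1})&\ge c|I|-C\ln Z .\label{ch2}
\end{align}

\emph{The right half-plane.} Let $\lambda^+=\eta+iE$ with $|E|\le3$. The ratios $r_n$ of successive leading minors of $\lambda^+-A_I$ obey $r_n=\lambda^++V_n+1/r_{n-1}$. Hence $\mathrm{Re}\,r_n\ge\eta+V_n$ and $|r_n|\le C/\eta$. In the same way,
\begin{equation}
|G_I(n,n;\lambda^+)|\le1/(\eta+V_n).
\label{diag}
\end{equation}
The recursion also gives
\[
|r_n|^2\,\frac{\mathrm{Re}\,r_{n+1}}{\mathrm{Re}\,r_n}\ge1+V_nV_{n+1}.
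\]
For $n<m$ we have $|G_I(n,m)|=|G_I(m,m)|\prod_{j=n}^{m-1}|r_j|^{-1}$. With Eq.~(\ref{ch2}) this yields
\begin{equation}
|G_I(n,m;\lambda^+)|\le Z^Ce^{-c|n-m|}.
\label{right}
\end{equation}

At $\lambda^+=\eta+2i$, changing one $V_n$ changes $\ln|D_I|$ by at most $\ln(1+w/\eta)$, by Eq.~(\ref{diag}). Joining two intervals multiplies the product of their determinants by a factor of modulus between $c\eta^2$ and $C\eta^{-2}$. Hence $\mathbb E\ln|D_I|=\gamma|I|+O(\ln L)$ for some $\gamma$. We have $\gamma\ge c$ by the bound on $r_n$, and $\gamma\le C$ by Hadamard's inequality. The bounded-difference inequality \cite{McDiarmid} makes it likely that, for all segments,
\begin{equation}
\big|\ln|D_I(\eta+2i)|-\gamma|I|\big|\le C\ln L\,\sqrt{|I|\ln Z}.
\label{conc}
\end{equation}
The same holds at $\eta-2i$, because $D_I$ has real coefficients. By Eqs.~(\ref{diag}) and (\ref{ch1}), moving $E$ by $O(L^{-2})$ changes $\ln|D_I|$ by at most $L^{-2+o(1)}|I|+L^{2+o(1)}$.

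\emph{Crossing the imaginary axis.} Let $|\mathrm{Re}\,\lambda|\le\eta$ and $\lambda^+=\eta+i\,\mathrm{Im}\,\lambda$. For the eigenvalues $\lambda_j$ of $A_I$ put
\[
t_j=1-\frac{|\lambda-\lambda_j|^2}{|\lambda^+-\lambda_j|^2},\qquad 0\le t_j\le\frac{4\eta(\eta+\Gamma_j)}{|\lambda^+-\lambda_j|^2}.
\]
The lower bound shows that $|D_I(\lambda)|\le|D_I(\lambda^+)|$ for every segment. If $I$ is nonresonant, then $1-t_j\ge cZ^{-40}$, so $-\ln(1-t_j)\le Ct_j\ln Z$. Moreover $\sum_jt_j\le4\eta\,\mathrm{Re}\,\mathrm{tr}\,G_I(\lambda^+)$. Equations~(\ref{diag}) and (\ref{ch1}) now give
\begin{equation}
0\le\ln\Big|\frac{D_I(\lambda^+)}{D_I(\lambda)}\Big|\le L^{-2+o(1)}|I|+L^{2+o(1)} .
\label{cross}
\end{equation}
Together with Eq.~(\ref{conc}), this proves (iii).

By Cramer's rule, $|G_I(n,m)|=|D_{I'}D_{I''}/D_I|$, where $I'$ and $I''$ are the parts of $I$ on either side of $[n,m]$. Passing from $\lambda^+$ to $\lambda$ does not increase the numerator. So Eqs.~(\ref{right}) and (\ref{cross}) prove (ii). \qed

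\section{Proof of Lemma~\ref{L5}}
\label{appE}

The leaders are vertices of the convex hull of the Poisson points. Their description as a Markov jump process goes back to Groeneboom \cite{Groeneboom}, and power-law intensities were treated by Baccelli and Tran \cite{BT}. Here $N$ is not known explicitly, and we use Lemma~\ref{L3} instead.

\emph{Regularity of $M$.} Put $N_c=e^{-1.009Y}$. Lemma~\ref{L3} gives $N'\le C$, $M(0.995\eta)\ge e^{-1.0045Y}$, and
\begin{equation}
MN'\ge(1-C\kappa)N^2\quad\text{if }v\le\eta,\ N(v)\ge N_c .
\label{MN}
\end{equation}
In this range $(M/N)'\le C\kappa$, so
\[
\ln\frac{M(\eta)}{M(v)}\ge\frac1{C\kappa}\ln\Big[1+C\kappa(\eta-v)\frac{N(v)}{M(v)}\Big].
\]
The left side is $O(Y)$, since $M\ge cN^2$. As $\kappa Y\ll g$, we get
\begin{equation}
N(v)\le e^gM(v)\quad\text{if }v\le0.995\eta,\ N(v)\ge N_c .
\label{ratio}
\end{equation}

\emph{Proof of (i).} We have
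\begin{equation}
\mathbb P[S(z)>zv]=e^{-zM(v)}.
\label{void}
\end{equation}
Define $v_\pm$ by $zM(v_+)=e^g$ and $zM(v_-)=e^{-2g}$. Then $v_+\le0.995\eta$. By Eq.~(\ref{ratio}), $zN(v_+)\le e^{2g}$ and $zN(v_-)\le e^{-g}$. Thus, except with probability $O(e^{-g})$, three things hold:
\begin{itemize}
\item $S(z)\le zv_+$;
\item no point has $\Gamma\le v_+$ and $y\le ze^{-3g}$;
\item no point has $\Gamma\le v_-$ and $y\le z$.
\end{itemize}
Apply this on a dyadic grid in $z$, and use the monotonicity of $S(z)/z$, $y(z)$ and $\Gamma(z)$. We obtain (i), and also
\begin{equation}
\ln M(\Gamma(z))=-\ln z+O(g).
\label{level}
\end{equation}

\emph{The jump process.} Given the history up to $z$, the points above the line $y+\Gamma z=S(z)$ still form a Poisson process. A leader with rate $\Gamma$ is therefore replaced at rate $M(\Gamma)$. Its successor $\Gamma'<\Gamma$ has law $(\Gamma-\Gamma')\,dN(\Gamma')/M(\Gamma)$, that is,
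\begin{equation}
\Pi_\Gamma(v):=\mathbb P[\Gamma'\le v]=\frac{M(v)+(\Gamma-v)N(v)}{M(\Gamma)}.
\end{equation}
By Eq.~(\ref{void}), $zM(S(z)/z)$ is a standard exponential variable. Since $\Gamma(z)\le S(z)/z$, the mean replacement rate is at most $1/z$.

\emph{Proof of (ii).} For $\theta>0$, count the points $\alpha$ such that, for some $z\in[T_1,T_2]$,
\[
\Gamma_\alpha z+\theta y_\alpha\le\Gamma_\beta z+y_\beta\quad\text{for all }\beta\ne\alpha .
\]
The Mecke formula \cite{LP} writes the mean of this count as an integral over one added point. Rescaling its coordinate $y$ shows that the mean is $\theta^{-1}$ times the mean number of leaders in $[T_1,T_2]$.

Contenders correspond to $\theta=(1-\delta')/(1+\delta')$, with $z$ divided by $1+\delta'$. Certain points correspond to the reciprocal value, with $z$ divided by $1-\delta'$. By the bound $1/z$ on the rate, both means are $O(Y)$ on $[Z_-,Z]$, and they differ by $O(\delta'Y)$. At a single value of $z$ they differ by $O(\delta')$. Every certain point is a contender, so (ii) follows from Markov's inequality.

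\emph{Proof of (iii).} Where $M>0$, define $\Phi$ by
\begin{equation}
\Phi'=\frac{U}{M^2},\qquad U(v)=\int_0^vM\,dN=MN-\int_0^vN^2 .
\end{equation}
We have $M(\Gamma)\Pi_\Gamma(v)/M(v)^2=-\partial_v[(\Gamma-v)/M(v)]$. Integration by parts shows that the mean drop of $\Phi$ in one replacement is
\begin{equation}
\int^\Gamma\Phi'(v)\,\Pi_\Gamma(v)\,dv=\frac1{M(\Gamma)}\int_0^\Gamma(\Gamma-v)\,dN(v)=1 .
\label{one}
\end{equation}
The lower boundary term vanishes because $U/M\le N$.

For $v<v'<\Gamma$ we have $\Pi_\Gamma(v)\le\Pi_\Gamma(v')\Pi_{v'}(v)$. Indeed, this rearranges to the statement that the mean of $dN$ restricted to $[0,v]$ is at most its mean restricted to $[0,v']$. Using Eq.~(\ref{one}) twice, the second moment of the drop is
\[
2\iint_{v<v'<\Gamma}\Phi'(v)\Phi'(v')\Pi_\Gamma(v)\,dv\,dv'\le2 .
\]
So $\Phi(\Gamma(z))$ plus the number of replacements is a martingale, with variance $O(Y)$ on $[Z_-,Z]$. By Doob's inequality it is likely that the number of replacements in $[Z_-,z]$ equals
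\begin{equation}
\Phi(\Gamma(Z_-))-\Phi(\Gamma(z))+O(g).
\label{count}
\end{equation}

It remains to compare $\Phi$ with $\ln M$ between $v_1=\Gamma(z)$ and $v_2=\Gamma(Z_-)$. On this interval $N\ge M\gg N_c/\kappa$, by Eq.~(\ref{level}). Put $\Sigma=\ln[M(v_2)/M(v_1)]$.

For the lower bound, Eq.~(\ref{MN}) gives
\[
U\ge(1-C\kappa)\Big(\int_0^vN^2-N_cM\Big).
\]
Since $\int_0^vN^2=MN-U$, it follows that $U\ge(\frac12-C\kappa)MN$. Thus
\begin{equation}
\Phi(v_2)-\Phi(v_1)\ge(\tfrac12-C\kappa)\Sigma .
\end{equation}

For the upper bound put $\chi=N/M$ and $r=M^{-2}\int_0^vN^2$. Then $\Phi'=\chi-r$ and $(\ln r)'=\chi^2/r-2\chi$. Also $1\le1/v\le r\le\chi\le e^g$. Integrating over $[v_1,v_2]$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Sigma^2\le\int r\int\frac{\chi^2}{r}\le(2\Sigma+g)\int r .
\end{equation}
Hence $\int r\ge\Sigma/2-g/4$, and $\Phi(v_2)-\Phi(v_1)\le\Sigma/2+g/4$.

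By Eq.~(\ref{level}), $\Sigma=\ln(z/Z_-)+O(g)$. Substituting the two bounds into Eq.~(\ref{count}) proves (iii). \qed

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{TMSE} A. F. Tzortzakakis, K. G. Makris, A. Szameit, and E. N. Economou, Phys. Rev. Research \textbf{3}, 013208 (2021), arXiv:2007.08825.
\bibitem{Weidemann} S. Weidemann, M. Kremer, S. Longhi, and A. Szameit, Nat. Photon. \textbf{15}, 576 (2021).
\bibitem{Leventis} A. Leventis, K. G. Makris, and E. N. Economou, Phys. Rev. B \textbf{106}, 064205 (2022).
\bibitem{Li} B. Li, C. Chen, and Z. Wang, \emph{Universal non-Hermitian transport in disordered systems}, arXiv:2411.19905.
\bibitem{Shang} J. Shang and H. Hu, Phys. Rev. B \textbf{112}, 014205 (2025).
\bibitem{Longhi} S. Longhi, \emph{Lifshitz tail states in non-Hermitian disordered photonic lattices}, arXiv:2412.09106.
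\bibitem{Parris} P. E. Parris, Phys. Rev. Lett. \textbf{62}, 1392 (1989).
\bibitem{KLM} P. L. Krapivsky, J. M. Luck, and K. Mallick, J. Stat. Phys. \textbf{154}, 1430 (2014).
\bibitem{KLMS} W. K\"onig, H. Lacoin, P. M\"orters, and N. Sidorova, Ann. Probab. \textbf{37}, 347 (2009).
\bibitem{MOS} P. M\"orters, M. Ortgiese, and N. Sidorova, \emph{Ageing in the parabolic Anderson model}, arXiv:0910.5613.
\bibitem{BKS} M. Biskup, W. K\"onig, and R. S. dos Santos, \emph{Mass concentration and aging in the parabolic Anderson model with doubly-exponential tails}, arXiv:1609.00989.
\bibitem{vDK} H. von Dreifus and A. Klein, Commun. Math. Phys. \textbf{124}, 285 (1989).
\bibitem{Wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{McDiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics, 1989} (Cambridge University Press, Cambridge, 1989), p.~148.
\bibitem{Groeneboom} P. Groeneboom, Probab. Theory Relat. Fields \textbf{79}, 327 (1988).
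\bibitem{BT} F. Baccelli and N. M. Tran, \emph{Zeros of random tropical polynomials, random polytopes and stick-breaking}, arXiv:1403.7829.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, Cambridge, 2017), Chap.~4.
\end{thebibliography}

\end{document}
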